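\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\T{{\mathrm T}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{\bf Covariate-adaptive randomization under selection bias: The exact trade-off between efficiency and robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariate-adaptive randomization gains precision by making assignments predictable, which exposes an unmasked trial to selection bias. The best compromise between the two has been debated since the 1950s. We determine it, over all designs and all estimators, in the linear model with equal allocation and with selection measured in mean square. Let $L$ be the number of patients lost through imperfect balance of $p$ covariates, and let $S$ be the squared worst-case selection bias, in standard errors, per unit of selection. For every $\theta>0$, the smallest possible value of $L+\theta S$ is asymptotic to $p\,\theta\log\theta/(\theta-1)$. This holds for any covariates whose largest leverage tends to zero, in any order of arrival. A new biased coin, analyzed by an instrumental-variable regression, attains the bound. Permuted blocks and Wei's design miss it by an unbounded factor however they are analyzed. We also show that simple randomization does not protect the analysis of covariance: its selection bias is of the order of $\sqrt p$ standard errors. Finally, we find the exact finite-sample cost of removing selection bias altogether, for every design and in every dimension.
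\end{abstract}

\section{Introduction}

Most clinical trials balance baseline covariates in the design and adjust for them again in the analysis. For a fixed number of covariates, this practice is well supported. Building on Yang and Tsiatis (2001), Lin (2013) and Bugni et al.\ (2018), Ma et al.\ (2022) showed that under equal allocation the analysis of covariance (ANCOVA), with its ordinary-least-squares (OLS) standard error, is valid when the regression model is wrong. They also showed that it is optimal among linear adjustments, and that its limiting distribution is the same under simple randomization, stratified randomization and minimization.

The theory has since been carried much further. Armstrong (2022) and Rafi (2023) obtained semiparametric efficiency bounds. Gu et al.\ (2025) allowed $o(n)$ covariates, and Cytrynbaum (2026) determined how quickly a design can approach the efficiency bound. Zhang (2026) and Tao and Zhang (2026) constructed sequential designs that never inflate the asymptotic variance. Harshaw et al.\ (2024) studied the conflict between balance and robustness for arbitrary fixed outcomes.

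In all of this work, the choice of who enters the trial does not respond to earlier assignments. That excludes the oldest objection to restricted randomization. A recruiter who knows the earlier assignments can enroll a healthier patient when the treatment is likely to come next. Blackwell and Hodges (1957) formalized this selection bias, and Stigler (1969) continued their search for the best exactly balanced design without covariates. The biased coins of Efron (1971), Wei (1978), Atkinson (1982) and Smith (1984) were proposed as compromises between balance and predictability. Atkinson (2002, 2014) compared such rules by plotting loss of precision against selection bias. Berger (2005) and Ivanova et al.\ (2005) proposed corrections in the analysis. To our knowledge, the boundary of what a design and an estimator can achieve together has not been identified.

Two questions therefore remain. (i) How much precision must be given up for a given degree of protection against selection bias? (ii) Which design and which regression give up no more than that?

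This paper answers both. The main result, Theorem~\ref{thm:frontier}, gives the boundary in closed form, together with a procedure that attains each of its points. The boundary depends on the covariates only through their number. The reason can be described briefly. Each toss of the coin creates a small unexpected imbalance, which must be offset. Offsetting it through later assignments costs predictability. Offsetting it by reweighting earlier outcomes costs variance. The best division between the two is a quadratic problem, and the resulting costs add up to a log-determinant.

Several of our tools are borrowed. The lower bounds use the van Trees inequality (Gill and Levit, 1995) and the duality between variance and worst-case bias (Donoho, 1994). Using an assignment minus its conditional mean as an instrument is due to Robins et al.\ (1992). Recursive residuals come from Brown et al.\ (1975), and related one-sided transformations are used for panel data (Chamberlain, 1992; Arellano and Bover, 1995). The reverse form of feedback, in which regressors respond to earlier errors, is known to bias least squares and to carry logarithmic costs (Deshpande et al., 2018; Khamaru et al., 2021; Mikusheva and S{\o}lvsten, 2025).

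Section 2 sets out the model. Section 3 examines the usual regression and gives finite-sample bounds. Section 4 presents the optimal procedure and its properties. Section 5 discusses the limits of the results. Appendix A contains the proofs.

\section{Framework and notation}

Patients $t=1,\dots,n$ enter one at a time. Patient $t$ has covariates $x_t\in\mathbb R^p$, such as stratum indicators and additional baseline measurements. Except in Section 4.4, we condition on the covariates. The matrix $X$ with rows $x_t^\T$ has rank $p$, and its column space contains the constant vector. Write
$$
G_t=\sum_{j\le t}x_jx_j^\T,\quad G=G_n,\quad H=XG^{-1}X^\T,\quad P=I-H,\quad h_t=H_{tt}.
$$

Let $z_t=1$ for treatment and $z_t=-1$ for control. A \emph{design} is any distribution of $z=(z_1,\dots,z_n)^\T$, and it may depend on all of $X$. Define
$$
\mu_t=E(z_t\mid z_1,\dots,z_{t-1}),\qquad m_t=z_t-\mu_t,\qquad \nu_t=E(\mu_t^2).
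$$
Patient $t$ is treated with conditional probability $(1+\mu_t)/2$, and $E(m_t^2)=1-\nu_t$. Simple randomization has $\mu_t=0$.

\begin{assumption}\label{a:model}
The outcomes are
$$
Y_t=\tfrac12\tau z_t+x_t^\T\beta+b_t+\varepsilon_t,
$$
where the $\varepsilon_t$ are independent $\mathcal N(0,\sigma^2)$. The shift $b_t$ is a square-integrable function of $X$, of $(z_j,Y_j)_{j<t}$, and of a random element $U$. The variables $z$, $\varepsilon$ and $U$ are independent.
\end{assumption}

This is the Blackwell--Hodges model with covariates. The recruiter changes the unmeasured prognosis of the next patient by $b_t$, using the history and private randomness $U$, but cannot see the next assignment. We call $b$ a \emph{strategy} and measure its strength by $B=\{n^{-1}\sum_tE(b_t^2)\}^{1/2}$. Normality is used only in the lower bounds.

Suprema over $(\tau,\beta)$ are taken over $\beta\in\mathbb R^p$ and $|\tau|\le n\sigma$. The bound on $\tau$ only prevents very rare events, such as all patients receiving one treatment, from making the risk infinite. We write $E_b$ for expectation under strategy $b$.

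\begin{definition}
A \emph{procedure} is a design together with an estimator $\hat\tau$, which may be any function of $(X,z,Y)$. Its \emph{loss} $L$ is defined by
$$
\sup_{\tau,\beta}E_0(\hat\tau-\tau)^2=\frac{4\sigma^2}{n}\Big(1+\frac Ln\Big).
$$
Its \emph{selection index} $S$ is the smallest number such that, for all $\tau$, $\beta$ and $b$,
$$
|E_b(\hat\tau)-E_0(\hat\tau)|\le 2B\sqrt{S/n}.
$$
\end{definition}

When $L=o(n)$, the loss is the number of patients wasted relative to perfect balance, as in Atkinson (2002). The worst selection bias is $(B/\sigma)\sqrt S$ times the ideal standard error $2\sigma/\sqrt n$. Adding the squared bias to the risk without selection gives
\begin{equation}\label{eq:risk}
\frac{4\sigma^2}{n}\Big(1+\frac{L+\theta S}{n}\Big),\qquad \theta=\frac{nB^2}{\sigma^2}.
\end{equation}
For a linear estimator $\hat\tau=(2/n)\sum_tv_t(z)Y_t$, conditioning and the Cauchy--Schwarz inequality give
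\begin{equation}\label{eq:S}
S=\sum_tE\big\{E(v_t\mid z_1,\dots,z_{t-1})^2\big\}.
\end{equation}

The asymptotic results need one condition on the covariates.

\begin{assumption}\label{a:lev}
$h=\max_th_t\to0$ as $n\to\infty$.
\end{assumption}

The dimension may be fixed or may grow at any rate $o(n)$. The covariates may have arbitrary time trends.

{\bf Notation}. We use $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For $\theta>0$, let
$$
F_t(\theta)=G_t+\theta^{-1}(G-G_t),\qquad k_t(\theta)=F_t(\theta)^{-1}x_t,\qquad q_t(\theta)=x_t^\T k_t(\theta).
$$
Thus $q_t(\theta)\in[0,1]$ is the leverage of patient $t$ when later patients have weight $1/\theta$. Let
$$
\phi(\theta)=\frac{\theta\log\theta}{\theta-1},\qquad \psi(\theta)=\phi'(\theta)=\frac{\theta-1-\log\theta}{(\theta-1)^2},
$$
with $\phi(1)=1$ and $\psi(1)=1/2$. For a vector $u=u(z)$, define
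$$
\hat\tau(u)=\frac{2u^\T PY}{\max(u^\T Pz,\ n/2)}.
$$
When $u^\T Pz\ge n/2$, this is the treatment coefficient in the regression of the outcome on the treatment indicator and the covariates, with $u$ as the instrument for treatment. In particular, $\hat\tau(z)$ is the ANCOVA estimator.

\section{Regression adjustment under selection}

\subsection{ANCOVA under simple randomization}

Simple randomization is commonly said to be free of selection bias, because the next assignment cannot be guessed. This is true of the contrast $\sum_tz_tY_t$. It ceases to be true after regression adjustment.

\begin{proposition}\label{prop:ols}
Under Assumptions~\ref{a:model} and \ref{a:lev}, simple randomization with ANCOVA has $L/p\to1$ and $S/p\to1/2$. Furthermore, suppose that $\tau=0$, $B\le\sigma$ and $B\sqrt p/\sigma\to\infty$. Under the strategy of strength $B$ with $b_t$ proportional to $-\sum_{j<t}H_{tj}z_j$, the usual ANCOVA $t$-test rejects with probability tending to one.
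\end{proposition}

With stratum indicators as covariates, this strategy enrolls healthier patients whenever the treatment arm is behind in their stratum. The recruiter's guesses are no better than chance. However, the regression weight of the next patient depends on earlier assignments, and so it can be predicted. With $p=50$ and $B=0.2\sigma$, the approximation $S\approx p/2$ gives a bias of one standard error.

\subsection{A bound for every design and estimator}

The next result requires no condition on $n$, $p$ or the leverages.

\begin{theorem}\label{thm:lower}
Suppose that Assumption~\ref{a:model} holds, and let $\theta=\theta_1+\theta_2$ with $\theta_1,\theta_2>0$. For every procedure, the quantity \eqref{eq:risk} is at least $4\sigma^2/(n-\Lambda+40n^{-2})$, where
$$
\Lambda=\sum_{t=1}^n\Big\{\nu_t\,\frac{\theta_1}{1+\theta_1}+(1-\nu_t)\,q_t(\theta_2)\Big\}.
$$
In particular, $L+\theta S\ge\Lambda-40n^{-2}$. Under simple randomization, both statements hold with $\Lambda=\sum_tq_t(1+\theta)$.
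\end{theorem}

The first term of $\Lambda$ is the cost of the predictable part of an assignment, and the second is the cost of its random part. No design avoids both.

\begin{remark}\label{rem:classic}
Letting $\theta_1\uparrow\theta$ gives $L+\theta S\ge\theta(1+\theta)^{-1}\sum_t\nu_t-40n^{-2}$ for every estimator. Complete permuted blocks of size four have $\sum_t\nu_t=13n/36$. In Efron's design or minimization, each use of a $3:1$ coin adds $1/4$ to $\sum_t\mu_t^2$. Wei's design for $p=1$ has $\mu_{t+1}=-t^{-1}\sum_{j\le t}z_j$, so that $\nu_{t+1}=1/(3t)$ for $t\ge3$ and $\sum_t\nu_t\sim(\log n)/3$. By contrast, the optimal value found in Section 4 is of order $p$.
\end{remark}

\subsection{Estimators without selection bias}

Call an estimator \emph{immune} if $E_b(\hat\tau)=\tau$ for all $\tau$, $\beta$ and $b$. With $G_t^+$ the Moore--Penrose inverse, define
$$
\ell_t=x_t^\T G_t^+x_t,\qquad N=\sum_t(1-\nu_t)(1-\ell_t),\qquad R_t=Y_t-x_t^\T G_{t-1}^+\sum_{j<t}x_jY_j.
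$$
Here $R_t$ is the error in predicting $Y_t$ by least squares from earlier patients only.

\begin{theorem}\label{thm:immune}
Suppose that Assumption~\ref{a:model} holds and $N>0$. For every design and every $X$, the minimum over immune estimators of $\sup_\beta\Var(\hat\tau)$, evaluated at $\tau=0$ and $b=0$, is exactly $4\sigma^2/N$. It is attained by
$$
\hat\tau_{\rm rec}=\frac2N\sum_t(1-\ell_t)\,m_tR_t.
$$
Consequently, simple randomization is optimal. Any design with $\nu_t>0$ for some $t$ with $\ell_t<1$ is strictly worse.
\end{theorem}

When immunity is required, balancing therefore has no benefit. With $K$ strata of sizes $n_{[1]},\dots,n_{[K]}$ and no other covariates, the largest effective sample size is
$$
N=n-\sum_{k=1}^K\Big(1+\frac12+\dots+\frac1{n_{[k]}}\Big).
$$
A trial with 40 centers of 10 patients each loses about 117 patients, compared with the 40 degrees of freedom used by ANCOVA.

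\section{Optimal design and analysis}

\subsection{A biased coin and its regression}

Fix $\theta>0$ and set $\eta_0=0\in\mathbb R^p$. For $t=1,\dots,n$, the proposed design takes three steps.
\begin{enumerate}
\item Let $\mu_t$ be $-x_t^\T\eta_{t-1}/\theta$, truncated to $[-1/2,1/2]$.
\item Assign the treatment with probability $(1+\mu_t)/2$.
\item Set $\eta_t=\eta_{t-1}+k_t(\theta)(z_t-\mu_t)$.
\end{enumerate}
The proposed estimator is
$$
\hat\tau_\theta=\hat\tau(z-\theta\mu).
$$
We call this pair the \emph{$\theta$-procedure}. Classical coins react to the current imbalance. This coin reacts to the unexpected part of each earlier assignment, and spreads its correction over the whole remainder of the trial.

The gain $k_t(\theta)$ involves later patients only through $G$. For stratum indicators, this amounts to knowing the planned stratum sizes. When $G$ is unknown, we use
$$
\hat k_t(\theta)=\frac{t}{t+(n-t)/\theta}\,G_t^{-1}x_t\quad(t>n_0),\qquad \hat k_t(\theta)=0\quad(t\le n_0),
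$$
with a generalized inverse if necessary. These gains use only the covariates seen so far, and they require a stable stream of patients.

\begin{assumption}\label{a:stable}
$1\le n_0=o(n)$ and $\max_{n_0\le t\le n}\|(n/t)G^{-1/2}G_tG^{-1/2}-I\|\to0$.
\end{assumption}

Suppose that the covariates are independent and identically distributed (i.i.d.), with $\Sigma=E(xx^\T)$ finite and nonsingular. For fixed $p$ and $n_0\to\infty$ with $n_0=o(n)$, the strong law gives Assumptions~\ref{a:lev} and \ref{a:stable} almost surely. For growing $p$, they hold in probability if $x^\T\Sigma^{-1}x\le\zeta$ with $\zeta\log n=o(n_0)$, by the matrix Chernoff inequality (Tropp, 2012).

\subsection{The exact trade-off}

\begin{theorem}\label{thm:frontier}
Suppose that Assumptions~\ref{a:model} and \ref{a:lev} hold, and fix $\theta>0$.
\begin{enumerate}
\item[(i)] With the infimum taken over all designs and all estimators,
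$$
\frac1p\inf\,(L+\theta S)\ \longrightarrow\ \phi(\theta)=\frac{\theta\log\theta}{\theta-1}.
$$
\item[(ii)] The $\theta$-procedure attains this limit, and
$$
L/p\to\psi(1/\theta),\qquad S/p\to\psi(\theta).
$$
Under Assumption~\ref{a:stable}, the same holds with the gains $\hat k_t(\theta)$.
\item[(iii)] Under simple randomization, the infimum over all estimators satisfies $p^{-1}\inf(L+\theta S)\to\phi(1+\theta)$.
\end{enumerate}
\end{theorem}

The curve $\{(\psi(1/\theta),\psi(\theta)):\theta>0\}$ is thus the lower boundary of the attainable limits of $(L/p,S/p)$. It is symmetric in loss and selection index. Its midpoint is $(1/2,1/2)$, whereas simple randomization with ANCOVA lies at $(1,1/2)$. The procedure with $\theta=1$, whose instrument is simply $m$, therefore halves the loss with no increase in selection bias.

\begin{remark}
If $L/p\to\lambda\in(0,1)$, part (i) with $\theta=\lambda$ gives $\liminf S/p\ge\log(1/\lambda)-1$. Similarly, $L=o(p)$ forces $S/p\to\infty$, and $S=o(p)$ forces $L/p\to\infty$. There are designs whose imbalance is $o_P(\sqrt n)$ while their allocation probabilities tend to $1/2$ (Zhang, 2026). Such designs do not escape the trade-off once bias is measured in standard errors.
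\end{remark}

\begin{remark}
The strategy used for the lower bound does not look at outcomes. Under Assumption~\ref{a:stable}, it can be computed from the allocation probabilities and the covariates and assignments seen so far. The upper bound holds against a recruiter who also knows earlier outcomes and later covariates.
\end{remark}

\subsection{Minimax mean squared error}

Criterion \eqref{eq:risk} ignores the effect of selection on the variance. With many covariates, the same constant governs the actual worst-case risk. Let $\mathcal B_\theta$ contain the strategies that do not use outcomes and satisfy $\sum_tb_t^2\le\sigma^2\Theta$, where $\Theta$ is a function of $U$ with $E(\Theta)\le\theta$. The strength of selection may thus vary between trials, but it is settled before the trial begins.

\begin{theorem}\label{thm:mse}
Suppose that Assumptions~\ref{a:model} and \ref{a:lev} hold and $p/\log^4n\to\infty$. For each $\theta>0$,
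$$
\inf_{\rm procedures}\ \sup_{\tau,\beta}\ \sup_{b\in\mathcal B_\theta}E_b(\hat\tau-\tau)^2=\frac{4\sigma^2}{n}\Big[1+\{\phi(\theta)+o(1)\}\frac pn\Big],
$$
and the $\theta$-procedure attains the right-hand side.
\end{theorem}

\subsection{Robustness to misspecification}

The linear model was used to define optimality. The procedure remains valid without it.

\begin{theorem}\label{thm:robust}
Let $(x_t,Y_t(1),Y_t(0))$ be i.i.d.\ covariates and potential outcomes with finite fourth moments. Suppose that $p$ is fixed and $E(xx^\T)$ is nonsingular. Let $\tau=E\{Y(1)-Y(0)\}$, and let $e$ be the residual from the population linear projection of $\{Y(1)+Y(0)\}/2$ on $x$. Use the $\theta$-procedure with the gains $\hat k_t(\theta)$, where $n_0\to\infty$ and $n_0=o(n)$. Then
$$
\sqrt n(\hat\tau_\theta-\tau)\xrightarrow{d}\mathcal N(0,\varsigma^2),\qquad \varsigma^2=4E(e^2)+\Var\{Y(1)-Y(0)\},
$$
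and $n$ times the OLS variance estimator from ANCOVA converges in probability to $\varsigma^2$.
\end{theorem}

When $x$ consists of stratum indicators and additional covariates, $\varsigma^2$ is the $\mathcal S$-optimal variance of Ma et al.\ (2022) for equal allocation. The new procedure thus keeps their guarantees and their standard error.

\subsection{Summary and recommendation}

\begin{table}[ht]
\centering
\caption{Limiting loss and selection index per covariate.}\label{tab}
\medskip
\begin{tabular}{lccccc}
\hline
$\theta$ & $1/16$ & $1/4$ & $1$ & $4$ & $16$\\ \hline
$L/p$, $\theta$-procedure & 0.05 & 0.18 & 0.50 & 1.13 & 2.09\\
$S/p$, $\theta$-procedure & 2.09 & 1.13 & 0.50 & 0.18 & 0.05\\
$(L+\theta S)/p$, $\theta$-procedure & 0.18 & 0.46 & 1.00 & 1.85 & 2.96\\
$(L+\theta S)/p$, best under simple randomization & 1.03 & 1.12 & 1.39 & 2.01 & 3.01\\ \hline
\end{tabular}
\end{table}

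Table~\ref{tab} evaluates the limits in Theorem~\ref{thm:frontier}. For $n=400$, a plausible selection strength of $0.05\sigma$ corresponds to $\theta=1$, and $0.2\sigma$ corresponds to $\theta=16$. When only weak selection is plausible, we recommend the $\theta$-procedure, with $\theta=1$ as a default. When strong selection is plausible, the last two rows show that little is gained by any design. Protection must then come from the analysis, and simple randomization with $\hat\tau_{\rm rec}$ provides it completely.

\section{Discussion}

Selection bias has mostly been treated as a property of the design, and covariate adjustment as a separate question of analysis. The results above show that the two must be chosen together. Adjustment creates selection bias even under simple randomization, and the best combination has an explicit form.

The sharp constants were derived for two arms with equal allocation, an additive treatment effect and a common error variance. We measured selection in mean square. Our upper bounds on bias also cover the classical restriction $|b_t|\le B$, but the optimal boundary for that smaller class may differ. The recruiter in our model alters unmeasured prognosis and leaves the recorded covariates unchanged. Theorems~\ref{thm:lower} and \ref{thm:immune} hold in every dimension, but we have not found the optimal design for finite $\theta$ when $p$ is proportional to $n$. We have also not examined numerically how quickly the limits in Table~\ref{tab} are approached.

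\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arellano, M. and Bover, O. (1995). Another look at the instrumental variable estimation of error-components models. \emph{J. Econometrics} 68.

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Atkinson, A. C. (1982). Optimum biased coin designs for sequential clinical trials with prognostic factors. \emph{Biometrika} 69.

Atkinson, A. C. (2002). The comparison of designs for sequential clinical trials with covariate information. \emph{J. R. Stat. Soc. A} 165.

Atkinson, A. C. (2014). Selecting a biased-coin design. \emph{Statist. Sci.} 29.

Berger, V. W. (2005). \emph{Selection Bias and Covariate Imbalances in Randomized Clinical Trials}. Wiley.

Blackwell, D. and Hodges, J. L. (1957). Design for the control of selection bias. \emph{Ann. Math. Statist.} 28.

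Brown, R. L., Durbin, J. and Evans, J. M. (1975). Techniques for testing the constancy of regression relationships over time. \emph{J. R. Stat. Soc. B} 37.

Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2018). Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.} 113.

Chamberlain, G. (1992). Comment: Sequential moment restrictions in panel data. \emph{J. Bus. Econom. Statist.} 10.

Cytrynbaum, M. (2026). The limits of experimental design: Covariate balance beyond low dimension. arXiv:2608.18057.

Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. \emph{Proc. ICML}.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Efron, B. (1971). Forcing a sequential experiment to be balanced. \emph{Biometrika} 58.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.

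Gu, Y., Liu, L. and Ma, W. (2025). Assumption-lean covariate adjustment under covariate adaptive randomization when $p=o(n)$. arXiv:2512.20046.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119.

Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17.

Ivanova, A., Barrier, R. C. and Berger, V. W. (2005). Adjusting for observable selection bias in block randomized trials. \emph{Stat. Med.} 24.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021). Near-optimal inference in adaptive linear regression. arXiv:2107.02266.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: Reexamining Freedman's critique. \emph{Ann. Appl. Stat.} 7.

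Ma, W., Tu, F. and Liu, H. (2022). Regression analysis for covariate-adaptive randomization: A robust and efficient inference perspective. \emph{Stat. Med.} 41. Preprint, September 2020.

Mikusheva, A. and S{\o}lvsten, M. (2025). Linear regression with weak exogeneity. \emph{Quant. Econ.} 16.

Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.

Robins, J. M., Mark, S. D. and Newey, W. K. (1992). Estimating exposure effects by modelling the expectation of exposure conditional on confounders. \emph{Biometrics} 48.

Smith, R. L. (1984). Sequential treatment allocation using biased coin designs. \emph{J. R. Stat. Soc. B} 46.

Stigler, S. M. (1969). The use of random allocation for the control of selection bias. \emph{Biometrika} 56.

Tao, Y. and Zhang, L.-X. (2026). An improved minimization method: Eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.

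Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.

Wei, L. J. (1978). The adaptive biased coin design for sequential experiments. \emph{Ann. Statist.} 6.

Yang, L. and Tsiatis, A. A. (2001). Efficiency study of estimators for a treatment effect in a pretest--posttest trial. \emph{Amer. Statist.} 55.

Zhang, L.-X. (2026). Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.

\endgroup

\appendix
\section{Proof of main results}

We take $\sigma=1$ and write $\alpha=\tau/2$ and $\hat\alpha=\hat\tau/2$. A vector $c$ is \emph{predictable} if each $c_t$ is a function of $z_1,\dots,z_{t-1}$. Constants $C$ may depend on $\theta$ or $\gamma$, but not on $n$ or $X$. All procedures are invariant under linear reparametrization of the covariates. We may therefore take $G=I$, so that $h_t=\|x_t\|^2$, except in the proof of Theorem~\ref{thm:robust}.

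\subsection{Useful lemmas}

\begin{lemma}\label{lem:info}
Fix a design. Let $c$ be predictable, let $\eta\in\mathbb R^p$ be any function of $z$, and put $J=E\|z+c-X\eta\|^2$.
\begin{enumerate}
\item[(i)] Every estimator satisfies $(n+L+\theta S)/n^2\ge(J+E\|c\|^2/\theta+40n^{-2})^{-1}$.
\item[(ii)] Every immune estimator satisfies $\sup_\beta\Var(\hat\alpha)\ge1/J$ at $\alpha=0$ and $b=0$.
\item[(iii)] If $\|c\|^2\le C_0$ for all $z$, where $C_0>0$, then every estimator satisfies
$$\sup_{\tau,\beta}\sup_{b\in\mathcal B_\theta}E_b(\hat\alpha-\alpha)^2\ge(J+C_0/\theta+40n^{-2})^{-1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the risks involved, and $S$ in part (i), are finite.

(i) Let $b=0$. Give $\beta$ the prior $\mathcal N(0,\omega^2I)$. Independently, give $\alpha$ the density $g(\alpha)=(2/n)\cos^2(\pi\alpha/n)$ on $[-n/2,n/2]$, whose Fisher information is $4\pi^2/n^2\le40/n^2$. The law of $z$ is free of the parameters. Hence the log density of $(\alpha,\beta,z,Y)$ has derivative $z^\T\varepsilon+g'/g$ in $\alpha$ and gradient $X^\T\varepsilon-\beta/\omega^2$ in $\beta$. Integration by parts at fixed $(z,Y)$ gives
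\begin{equation}\label{eq:parts}
E\{(\hat\alpha-\alpha)(z^\T\varepsilon+g'/g)\}=1,\qquad E\{(\hat\alpha-\alpha)\,\eta^\T(X^\T\varepsilon-\beta/\omega^2)\}=0.
\end{equation}

The strategy $\xi c$, for real $\xi$, has likelihood ratio $\exp(\xi c^\T\varepsilon-\xi^2\|c\|^2/2)$. This is differentiable in mean square at $\xi=0$, because $c$ takes finitely many values. At each $(\alpha,\beta)$, the definition of $S$ therefore yields
$$
|E_0\{(\hat\alpha-\alpha)c^\T\varepsilon\}|=\Big|\frac{d}{d\xi}E_{\xi c}(\hat\alpha)\Big|_{\xi=0}\le\frac{(S\,E\|c\|^2)^{1/2}}n.
$$
Put $W=(z+c-X\eta)^\T\varepsilon+g'/g+\eta^\T\beta/\omega^2$. Then $E\{(\hat\alpha-\alpha)W\}\ge1-(S\,E\|c\|^2)^{1/2}/n$. The three terms of $W$ are uncorrelated, so $E(W^2)\le J+40n^{-2}+E\|\eta\|^2/\omega^2$. Applying the Cauchy--Schwarz inequality and letting $\omega\to\infty$, we obtain
$$
n\le(n+L)^{1/2}(J+40n^{-2})^{1/2}+(\theta S)^{1/2}(E\|c\|^2/\theta)^{1/2}.
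$$
A second application of the same inequality proves (i).

(ii) Fix $\alpha=0$ and keep the prior on $\beta$. Differentiating the unbiasedness identity gives $E(\hat\alpha z^\T\varepsilon)=1$ and $E(\hat\alpha c^\T\varepsilon)=0$. The second identity in \eqref{eq:parts} still holds. Now use $W$ without the term $g'/g$.

(iii) Let $b=\xi c$, where $\xi\sim\mathcal N(0,\theta/C_0)$ is the recruiter's private randomness. This strategy belongs to $\mathcal B_\theta$, with $\Theta=C_0\xi^2$. Both identities in \eqref{eq:parts} remain true. Integration by parts in $\xi$ gives $E\{(\hat\alpha-\alpha)(c^\T\varepsilon-C_0\xi/\theta)\}=0$. Apply the Cauchy--Schwarz inequality with $W-C_0\xi/\theta$ in place of $W$.
\end{proof}

For nonrandom vectors $k_1,\dots,k_n\in\mathbb R^p$, define
\begin{equation}\label{eq:sr}
\eta_t=\sum_{j\le t}k_jm_j,\qquad s_t=x_t^\T\eta_{t-1},\qquad r_t=x_t^\T(\eta_n-\eta_{t-1}).
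\end{equation}
Let $M$ have entries $M_{tj}=x_t^\T k_j$. Let $M_-$ be its strictly lower triangular part, and let $M_+=M-M_-$. Then $s=M_-m$, $r=M_+m$ and $s+r=X\eta_n$.

\begin{lemma}\label{lem:mart}
Under any design, $s$ is predictable, $E(r_t\mid z_1,\dots,z_{t-1})=0$, and
\begin{gather*}
E(m^\T r)=\sum_t(1-\nu_t)x_t^\T k_t,\qquad E\|r\|^2=\sum_t(1-\nu_t)k_t^\T G_tk_t,\\
E\|s\|^2=\sum_t(1-\nu_t)k_t^\T(G-G_t)k_t.
\end{gather*}
Furthermore, $E\exp(y^\T m)\le\exp(\|y\|^2/2)$ for every fixed $y$. For every fixed matrix $A$, with probability at least $1-\exp(-\log^2n)$,
\begin{equation}\label{eq:tail}
\|Am\|^2\le\|A\|_F^2+2\|A\|_F\|A\|\log n+2\|A\|^2\log^2n.
\end{equation}
\end{lemma}

\begin{proof}
The $m_t$ are martingale differences with variances $1-\nu_t$, which gives the identities. Given the past, $m_t$ lies in an interval of length two. Hoeffding's lemma then gives the exponential bound. Theorem 2.1 of Hsu et al.\ (2012) states that this bound implies
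$$
\Pr\big[\|Am\|^2>\mathrm{tr}\,\Gamma+2\{\lambda\,\mathrm{tr}(\Gamma^2)\}^{1/2}+2\lambda\|\Gamma\|\big]\le e^{-\lambda},\qquad\Gamma=A^\T A,
$$
for all $\lambda>0$. Take $\lambda=\log^2n$.
\end{proof}

\begin{lemma}\label{lem:gain}
Under Assumption~\ref{a:lev}, $\sum_tq_t(\theta)=\{1+O(h)\}p\,\phi(\theta)$. Let $k_t=k_t(\theta)$, or let $k_t=\hat k_t(\theta)$ under Assumption~\ref{a:stable}. Then, for large $n$,
\begin{equation}\label{eq:gain}
\sum_t\|k_t-k_t(\theta)\|^2=o(p),\qquad \sum_tk_tk_t^\T\preceq CI.
\end{equation}
Furthermore, $\sum_jM_{tj}^2\le Ch_t$ and $\|M_\pm\|^2\le C\sqrt p$.
\end{lemma}

\begin{proof}
Write $\gamma=1/\theta$, $F_t=F_t(\theta)$ and $q_t=q_t(\theta)$. The eigenvalues of $F_t$ lie between $1$ and $\gamma$, so $q_t\le Ch_t$. If $\gamma=1$, then $k_t(\theta)=x_t$ and $q_t=h_t$, and the claims about $\sum_tq_t$ and $k_t(\theta)$ are immediate.

Otherwise, use $F_0=\gamma I$, $F_n=I$ and $F_{t-1}=F_t-(1-\gamma)x_tx_t^\T$. Taking determinants gives
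$$
\prod_t\{1-(1-\gamma)q_t\}=\gamma^p,
$$
and taking logarithms proves the first claim. By the Sherman--Morrison formula,
$$
\sum_t\frac{k_t(\theta)k_t(\theta)^\T}{1-(1-\gamma)q_t}=\frac{F_0^{-1}-F_n^{-1}}{1-\gamma}=\theta I.
$$
This proves \eqref{eq:gain} for $k_t(\theta)$.

Next consider $\hat k_t$, for any $\gamma$, and put $f_t=\{t+\gamma(n-t)\}/n$. Uniformly in $t>n_0$, both $F_t$ and $f_t(n/t)G_t$ equal $f_tI+o(1)$ in operator norm. Hence $\|\hat k_t-k_t(\theta)\|^2=o(1)h_t$ for those $t$. The remaining terms sum to at most $C\,\mathrm{tr}(G_{n_0})=o(p)$. Also, $G_t^{-1}x_tx_t^\T G_t^{-1}\preceq G_{t-1}^{-1}-G_t^{-1}$ for $t>n_0$, and $G_t^{-1}\preceq(2n/t)I$ for $t\ge n_0$. Summation by parts gives
$$
\sum_t\hat k_t\hat k_t^\T\preceq\frac C{n^2}\Big\{(n_0+1)^2G_{n_0}^{-1}+\sum_{t>n_0}(2t+1)G_t^{-1}\Big\}\preceq CI.
$$

By \eqref{eq:gain}, $\|M\|\le C$ and $\sum_jM_{tj}^2\le Ch_t$. Divide $\{1,\dots,n\}$ into at most $\sqrt p+1$ intervals, on each of which the $h_t$ sum to at most $\sqrt p+1$. Each diagonal block of $M_-$ has squared Frobenius norm at most $C\sqrt p$. The block-diagonal part therefore has squared operator norm at most $C\sqrt p$. In each block of rows, the entries to the left of the diagonal block form a submatrix of $M$, of norm at most $C$. Together these have squared operator norm at most $C(\sqrt p+1)$. This bounds $\|M_-\|$, and hence $\|M_+\|$.
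\end{proof}

The last lemma treats the proposed design and simple randomization together.

\begin{lemma}\label{lem:proc}
Suppose that Assumptions~\ref{a:model} and \ref{a:lev} hold. Fix $\gamma>0$ and $a\in\{0,\gamma\}$, and take gains as in Lemma~\ref{lem:gain} with parameter $1/\gamma$. Let $\bar s_t$ be $s_t$ truncated at $\pm1/(2\gamma)$. Use the design $\mu_t=-a\bar s_t$ and the estimator $\hat\tau(u)$ with $u=m+(1-\gamma)\bar s$. Write $\hat\tau(u)=2v^\T Y/n$. Then
\begin{gather}
E\|v-(m-r-\gamma s)\|^2=o(p),\qquad S=\gamma^2E\|s\|^2+o(p),\label{eq:v}\\
L\le E\|r\|^2+(\gamma-a)^2E\|s\|^2+o(p),\label{eq:L}\\
E\|r\|^2+\gamma E\|s\|^2\le p\,\phi(1/\gamma)+o(p).\label{eq:total}
\end{gather}
\end{lemma}

\begin{proof}
Write $F_t=F_t(1/\gamma)$. By Lemma~\ref{lem:mart}, the left side of \eqref{eq:total} is at most $\sum_tk_t^\T F_tk_t$. Lemma~\ref{lem:gain} then gives \eqref{eq:total}.

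First, we approximate $w=Pu$ by $w^*=m-r-\gamma s$. Each $s_t$ is sub-Gaussian with variance parameter $Ch_t$, so
\begin{equation}\label{eq:clip}
E\|s-\bar s\|^2\le C\sum_tE(s_t^4)\le C\sum_th_t^2\le Chp.
\end{equation}
Exchanging the order of summation gives
$$
X^\T w^*=\sum_jm_j\{x_j-G_jk_j-\gamma(I-G_j)k_j\}=\sum_jm_jF_j\{k_j(1/\gamma)-k_j\}.
$$
Thus $E\|Hw^*\|^2=o(p)$ by \eqref{eq:gain}. Since $u=w^*+X\eta_n+(1-\gamma)(\bar s-s)$, it follows that
\begin{equation}\label{eq:w}
E\|w-w^*\|^2=o(p).
\end{equation}

Second, we control the denominator. Put $c=u-z=(1-\gamma+a)\bar s$, $d=w-z=Pc-Hz$ and $Q=\|Hm\|^2+\|s\|^2$. Then $E(Q)\le Cp$ and $\|d\|^2\le CQ$. Moreover,
$$
z^\T d=m^\T c+\mu^\T c-(Hz)^\T c-\|Hz\|^2,
$$
so $|z^\T d|\le|m^\T c|+CQ$. Here $E(m^\T c)^2\le E\|c\|^2\le Cp$, because $c$ is predictable.

By \eqref{eq:tail} and Lemma~\ref{lem:gain}, there is an event $\mathcal G$ of probability at least $1-2\exp(-\log^2n)$ on which $Q\le C(p+\sqrt p\log^2n)=o(n)$. On $\mathcal G$ we have $z^\T w=n+z^\T d=n\{1+o(1)\}$ and $v=nw/(z^\T w)$. For every $z$ we have $\|v\|+\|w\|\le C\sqrt n$. Since also $|\alpha|\le n/2$, the complement of $\mathcal G$ contributes less than any negative power of $n$ to the expectations below. Therefore
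$$
E\|v-w\|^2\le\frac Cn E\{(z^\T d)^21_{\mathcal G}\}+o(1)\le\frac Cn\{p+o(n)E(Q)\}+o(1)=o(p).
$$
With \eqref{eq:w}, this proves the first part of \eqref{eq:v}. The second part follows from \eqref{eq:S}, because $w_t^*$ has conditional mean $-\gamma s_t$ and conditional expectation is a contraction.

Finally, we bound the loss. On $\mathcal G$ and with $b=0$, the estimator $\hat\alpha$ is unbiased given $z$, with variance $\|w\|^2/(z^\T w)^2$. The component of $w$ orthogonal to $z$ has norm at most $\|d\|$. Hence this variance is at most $n^{-1}+\{1+o(1)\}\|d\|^2/n^2$, and $L\le E\|d\|^2+o(p)$. By \eqref{eq:clip} and \eqref{eq:w}, $d$ differs from $(a-\gamma)s-r$ by a vector of mean squared norm $o(p)$. Since $E(s^\T r)=0$, this proves \eqref{eq:L}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Use \eqref{eq:sr} with $k_t=k_t(\theta_2)$, and apply Lemma~\ref{lem:info}(i) with
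$$
\eta=\eta_n,\qquad c=\frac{\theta}{1+\theta}(s-\mu).
$$
Then $z+c-X\eta=(m-r)+(\mu-s)/(1+\theta)$. Each coordinate of the first term has conditional mean zero, and the second term is predictable. Hence
$$
J+\frac{E\|c\|^2}\theta=E\|m-r\|^2+\frac{E\|\mu-s\|^2}{1+\theta}\le E\|m-r\|^2+\frac{E\|s\|^2}{\theta_2}+\frac{E\|\mu\|^2}{1+\theta_1},
$$
where the inequality is Cauchy--Schwarz with $1+\theta=\theta_2+(1+\theta_1)$. By Lemma~\ref{lem:mart},
\begin{equation}\label{eq:key}
E\|m-r\|^2+\frac{E\|s\|^2}{\theta_2}=\sum_t(1-\nu_t)\{1-2x_t^\T k_t+k_t^\T F_t(\theta_2)k_t\}.
\end{equation}
The expression in braces equals $1-q_t(\theta_2)$. Thus $J+E\|c\|^2/\theta\le n-\Lambda$, which proves the first statement. The second follows from $n^2/y-n\ge n-y$ for $y>0$. Under simple randomization $\mu=0$, and the same calculation applies directly with $k_t=k_t(1+\theta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ols}}

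\begin{proof}
ANCOVA under simple randomization is the case $\gamma=1$, $a=0$ of Lemma~\ref{lem:proc}. Here $M=H$, and
$$
E\|s\|^2=\|M_-\|_F^2=\tfrac12\Big(p-\sum_th_t^2\Big)=\{1+o(1)\}\,p/2.
$$
The lemma gives $S/p\to1/2$ and $\limsup L/p\le1$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:gain} give $\liminf L/p\ge\phi(1+\theta)-\theta/2$ for every $\theta$. Letting $\theta\to0$ shows that $L/p\to1$.

The stated strategy is $b=-\kappa M_-z$ with $\kappa=B\sqrt n/\|M_-\|_F$, and the conditions on $B$ imply $p\to\infty$. The quadratic form $-z^\T PM_-z$ has mean $\mathrm{tr}(HM_-)=\|M_-\|_F^2$. Its variance is at most $2\|PM_-\|_F^2\le p$. Hence
$$
z^\T PY=B\sqrt{np/2}\,\{1+o_P(1)\}+O_P(\sqrt n).
$$
The residual mean square $\hat\sigma^2$ is at most $\|b+\varepsilon\|^2/(n-p-1)=O_P(1)$, and $z^\T Pz\le n$. The statistic $z^\T PY/\{\hat\sigma(z^\T Pz)^{1/2}\}$ therefore tends to infinity in probability.
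\end{proof}

\subsection{Proof of Theorem~\ref{thm:immune}}

\begin{proof}
For the lower bound, use \eqref{eq:sr} with $k_t=G_t^+x_t$, and take $\eta=\eta_n$ and $c=s-\mu$. Then $z+c-X\eta=m-r$. Since $x_t^\T k_t=k_t^\T G_tk_t=\ell_t$, Lemma~\ref{lem:mart} gives $J=N$. Lemma~\ref{lem:info}(ii) now applies.

Under any strategy, $R_t-\alpha z_t$ is a function of $(U,\varepsilon,z_1,\dots,z_{t-1})$. Hence $E_b(m_tR_t)=\alpha(1-\nu_t)$, and $\hat\tau_{\rm rec}$ is immune.

Now let $\tau=0$ and $b=0$, and consider the indices with $\ell_t<1$. For these, $x_t$ lies in the span of $x_1,\dots,x_{t-1}$. Thus $R_t=a_t^\T\varepsilon$ for a fixed vector $a_t$, supported on the first $t$ coordinates, with $X^\T a_t=0$ and
$$\|a_t\|^2=1+x_t^\T G_{t-1}^+x_t=1/(1-\ell_t).$$
The first $t-1$ coordinates of $a_t$ agree with those of a vector in the column space of $X$. Hence $a_t^\T a_j=0$ for every earlier such index $j$. Since $\varepsilon$ is independent of $z$, the variance of $\hat\tau_{\rm rec}$ is $4N^{-2}\sum_t(1-\ell_t)E(m_t^2)=4/N$. The comparison of designs follows from the formula for $N$.
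\end{proof}

\subsection{Proof of Theorem~\ref{thm:frontier}}

\begin{proof}
First, we prove the lower bound in (i). Fix $\theta_1\in(0,\theta)$ and put $\theta_2=\theta-\theta_1$. For large $n$, $\max_tq_t(\theta_2)\le\theta_1/(1+\theta_1)$. Every design then has
$$\Lambda\ge\sum_tq_t(\theta_2)=p\,\phi(\theta_2)+o(p).$$
Apply Theorem~\ref{thm:lower} and let $\theta_1\to0$. Under Assumption~\ref{a:stable}, using $\hat k_t(\theta_2)$ in the strategy changes \eqref{eq:key} by at most $C\sum_t\|\hat k_t(\theta_2)-k_t(\theta_2)\|^2=o(p)$, and so gives the same bound.

Second, the $\theta$-procedure is the case $a=\gamma=1/\theta$ of Lemma~\ref{lem:proc}, because then $m+(1-\gamma)\bar s=z-\theta\mu$. With either choice of gains,
$$
L+\theta S\le E\|r\|^2+\gamma E\|s\|^2+o(p)\le p\,\phi(\theta)+o(p).
$$
This completes (i).

Third, this upper bound and the lower bound at $\theta/2$ show that $(L/p,S/p)$ is bounded. Let $(L_*,S_*)$ be a limit point. By (i), the line $\theta'\mapsto L_*+\theta'S_*$ lies on or above $\phi$, and it meets $\phi$ at $\theta$. It is therefore the tangent there. Hence $S_*=\psi(\theta)$ and $L_*=\phi(\theta)-\theta\psi(\theta)=\psi(1/\theta)$, which proves (ii).

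Finally, the lower bound in (iii) follows from the last statement of Theorem~\ref{thm:lower} and Lemma~\ref{lem:gain}. For the upper bound, take $a=0$ and $\gamma=1/(1+\theta)$ in Lemma~\ref{lem:proc}. Since $(1+\theta)\gamma^2=\gamma$, we obtain $L+\theta S\le p\,\phi(1+\theta)+o(p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mse}}

\begin{proof}
Let $\gamma=1/\theta$, $k_t=k_t(\theta)$ and $q_t=q_t(\theta)$.

For the upper bound, let $b\in\mathcal B_\theta$. Then $\varepsilon$ is independent of $(z,b)$. As in Lemma~\ref{lem:proc}, it follows that
$$n^2E_b(\hat\alpha-\alpha)^2\le n+L+E(v^\T b)^2+o(1).$$
Decompose
$$
v^\T b=-\gamma s^\T b+(v-w^*)^\T b+m^\T(I-M_+^\T)b.
$$
Since $\Theta$ is independent of $z$, the first two terms have second moments at most $\theta\gamma^2E\|s\|^2$ and $o(p)$. The $j$th coordinate of $(I-M_+^\T)b$ depends only on $b_1,\dots,b_j$. The third term is therefore a sum of martingale differences, with second moment at most $\theta(1+\|M_+\|)^2=O(\sqrt p)$. Hence $E(v^\T b)^2\le\theta S+o(p)$ uniformly over $\mathcal B_\theta$, and Theorem~\ref{thm:frontier} gives the upper bound.

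For the lower bound, take any design and a small $\delta>0$. Define the predictable vectors
$$
\tilde s_t=s_t\,1\Big\{\sum_{j\le t}s_j^2\le\|M_-\|_F^2+\delta p\Big\},\qquad \tilde\mu_t=\mu_t\,1\Big\{\sum_{j\le t}\mu_j^2\le\delta^{-3/2}p\Big\},
$$
and let $c=\tilde s-\delta\tilde\mu$ and $\eta=\eta_n$. Then $\|c\|^2\le C_0=\|M_-\|_F^2+C\delta^{1/4}p$ for all $z$.

By \eqref{eq:tail}, Lemma~\ref{lem:gain} and $p/\log^4n\to\infty$, we have $\tilde s=s$ outside an event of probability at most $\exp(-\log^2n)$. All vectors involved have norms bounded by a power of $n$. Thus Lemma~\ref{lem:mart} gives
\begin{align*}
J&=E\|z-\delta\tilde\mu-r\|^2+o(1)\\
&\le n-2\sum_tq_t+\sum_tk_t^\T G_tk_t+E\Big(2\sum_tq_t\mu_t^2-\delta\|\tilde\mu\|^2\Big)+o(1).
\end{align*}
The variable in the last expectation is nonpositive for small $\delta$ and large $n$. If $\tilde\mu=\mu$, this holds because $2\max_tq_t\le\delta$. Otherwise $\delta\|\tilde\mu\|^2\ge\delta^{-1/2}p-\delta\ge2\sum_tq_t$.

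Since $\|M_-\|_F^2=\sum_tk_t^\T(I-G_t)k_t$, we conclude that
$$J+C_0/\theta\le n-\sum_tq_t+C\delta^{1/4}p+o(1),$$
uniformly over designs. Apply Lemmas~\ref{lem:info}(iii) and \ref{lem:gain}, and then let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

\begin{proof}
Let $\beta$ be the population projection coefficient, and put $\Delta_t=\{Y_t(1)-Y_t(0)-\tau\}/2$. Then
$$Y_t=\alpha z_t+x_t^\T\beta+\xi_t,\qquad \xi_t=e_t+z_t\Delta_t,\qquad E(x_te_t)=0,\qquad E(\Delta_t)=0.$$
Assumptions~\ref{a:lev} and \ref{a:stable} hold for almost every covariate sequence. The bounds on the design and weights in Lemmas~\ref{lem:gain} and \ref{lem:proc} do not involve outcomes, so they apply conditionally on that sequence. They give
$$E(\|s\|^2+\|d\|^2+\|Hz\|^2\mid X)=O(1),\qquad \max_tE(\|\eta_t\|^2\mid X)=O(1/n).$$
The fourth-moment bound in \eqref{eq:clip} shows that $\bar s=s$ with probability tending to one. Also $z^\T w/n\to1$ in probability. Hence, with probability tending to one,
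$$
\hat\alpha-\alpha=\frac{z^\T\xi+d^\T\xi}{z^\T w},\qquad d=s-X\tilde\eta,\qquad\mu=-s/\theta,
$$
where $\tilde\eta=G^{-1}X^\T(z+s)=O_P(n^{-1/2})$.

We bound three remainder terms. First,
$$X^\T\xi=\sum_tx_te_t+\sum_tx_t\Delta_tm_t+\sum_tx_t\Delta_t\mu_t=O_P(\sqrt n),$$
by martingale variance bounds for the first two sums and the Cauchy--Schwarz inequality for the third. Thus $\tilde\eta^\T X^\T\xi=O_P(1)$.

Second, $s^\T e=\sum_t\eta_{t-1}^\T x_te_t$ is a martingale transform. Its predictable quadratic variation is at most $C\sum_t\|\eta_{t-1}\|^2=O_P(1)$, so $s^\T e=O_P(1)$.

Third, $\max_t|\Delta_t|=o(\sqrt n)$ almost surely. Given all covariates and potential outcomes, $\sum_ts_t\Delta_tm_t$ therefore has second moment $o(n)$. Also, $|\sum_ts_t\Delta_t\mu_t|\le C\|s\|^2\max_t|\Delta_t|=o_P(\sqrt n)$.

Combining these bounds gives
$$
z^\T\xi=\sum_t(m_te_t+\Delta_t)+O_P(1),\qquad d^\T\xi=o_P(\sqrt n).
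$$
The summands are martingale differences bounded by $2|e_t|+|\Delta_t|$, so the Lindeberg condition holds. Their conditional variances are $E(e^2)+E(\Delta^2)-E(\mu_t^2e_t^2\mid\text{past})$. The average of the last term tends to zero in mean, because $|\mu_t|\le1$, $n^{-1}\|\mu\|^2\to0$ in probability, and $E(e^4)<\infty$. The martingale central limit theorem gives the stated limit, with $\varsigma^2=4\{E(e^2)+E(\Delta^2)\}$.

For the variance estimator, $X^\T\xi$ and $z^\T\xi$ are $O_P(\sqrt n)$, and $z^\T Pz/n\to1$ in probability. The ANCOVA residual sum of squares is therefore $\|\xi\|^2+O_P(1)$. Splitting $z_t=m_t+\mu_t$ as above shows that $\sum_tz_te_t\Delta_t=O_P(\sqrt n)$. Hence the residual mean square $\hat\sigma^2$ converges in probability to $E(e^2)+E(\Delta^2)$. The OLS variance estimator is $4\hat\sigma^2/(z^\T Pz)$, which completes the proof.
\end{proof}

\end{document}
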